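\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\rmin}{r_{\min}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title[Random fractals and winning sets]{A short proof that random fractals meet winning sets in full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dayan proved that a non-planar Galton--Watson fractal $E\subset\R^d$,
if nonempty, almost surely meets all hyperplane absolute winning sets in
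Hausdorff dimension bounded away from zero, and in dimension $\dim_H E$
when the open set condition holds. We give a short, self-contained proof,
which also shows that the open set condition is unnecessary. We pack $E$
by balls of one small scale, look for a fixed configuration of $d+1$
smaller balls inside each of them, and play the game on the resulting
tree. The same tree contains hyperplane diffuse Ahlfors-regular subsets
of every dimension between $0$ and $\dim_H E$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The set $\BA_d$ and winning sets}

A vector $x\in\R^d$ is \emph{badly approximable} if
\[
\inf\left\{q^{1+1/d}\,\|x-P/q\| : P\in\mathbb{Z}^d,\ q\in\mathbb{N}\right\}>0 .
\]
These vectors form a Lebesgue null set $\BA_d$, which nevertheless has
large intersection with many fractals. Broderick, Fishman, Kleinbock,
Reich and Weiss \cite{BFKRW} explained this by showing that $\BA_d$ is
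\emph{hyperplane absolute winning} (HAW), a notion recalled in
subsection~\ref{sub:game}. They proved that HAW sets meet every set with
the first of the following two properties in positive dimension, and
every set with both in full dimension. We write $B(x,\rho)$ for the open
Euclidean ball, and all hyperplanes are affine.

\begin{defn}
Let $D\subset\R^d$ be nonempty and compact.
\begin{enumerate}
\item $D$ is \emph{hyperplane diffuse} if there is $b>0$ such that for all
sufficiently small $\rho>0$, all $x\in D$ and all hyperplanes $\cL$, some
point of $D\cap B(x,\rho)$ has distance at least $b\rho$ from $\cL$.
\item $D$ is \emph{$\alpha$-Ahlfors-regular} if it is the support of a
measure $\mu$ for which $\mu(B(x,\rho))/\rho^\alpha$ is bounded away from
$0$ and $\infty$ over $x\in D$, $\rho\in(0,1)$. Such a set has Hausdorff
dimension $\alpha$.
\end{enumerate}
\end{defn}

\subsection{Random fractals}

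Let $\Phi=\{\varphi_i\}_{i\in\Lambda}$ be a finite family of contracting
similarities of $\R^d$ (a \emph{similarity IFS}), and let $W$ be a random
subset of $\Lambda$. Grow a random tree $T$ of words from the empty word,
extending each word by the letters of an independent copy of $W$. The
associated \emph{Galton--Watson fractal} is
\[
E=\Big\{\lim_{k\to\infty}\varphi_{i_1}\circ\dots\circ\varphi_{i_k}(0):
\ i_1\dots i_k\in T\text{ for all }k\Big\}.
\]
Fractal percolation is the best known example. \emph{Nonextinction} is the
event that $T$ is infinite, or equivalently that $E\ne\emptyset$. We call
$E$ \emph{non-planar} if, with positive probability, it lies in no
hyperplane. Under the usual assumptions that $\mathbb{E}|W|>1$ and
$\PP(i\in W)>0$ for all $i$, this happens exactly when the attractor of
$\Phi$ lies in no hyperplane (see Appendix~\ref{app}).

\subsection{Main result and applications}

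\begin{thm}\label{thm:main}
Let $E$ be a non-planar Galton--Watson fractal with respect to an arbitrary
similarity IFS. There is a constant $\delta>0$ such that, a.s.\ conditioned
on nonextinction,
\[
\forall S\subset\R^d\text{ HAW},\qquad
\dim_H(E\cap S)=\dim_H E=\overline{\dim}_B\,E=\delta .
\]
\end{thm}

Here $\overline{\dim}_B$ is the upper box dimension, and the exceptional
event does not depend on $S$. Theorem~\ref{thm:main} contains both parts
of the main theorem of Dayan \cite[Theorem 1.6]{Dayan}: a positive lower
bound for $\dim_H(E\cap S)$, uniform in $S$, for every $\Phi$, and the
equality $\dim_H(E\cap S)=\dim_H E$ when $\Phi$ satisfies the open set
condition (OSC).

Dayan deduces his theorem from the existence of large diffuse subsets of
$E$ \cite[Theorem 1.7]{Dayan}. We do not need these subsets, but one more
lemma recovers them, again without the OSC.

\begin{thm}\label{thm:subsets}
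Let $E$ and $\delta$ be as in Theorem~\ref{thm:main}. Then a.s.\
conditioned on nonextinction, for every $\alpha\in(0,\delta)$ the set $E$
has a hyperplane diffuse $\alpha$-Ahlfors-regular subset.
\end{thm}

The class of HAW sets contains $\BA_d$ and is closed under countable
intersections and $C^1$ diffeomorphisms of $\R^d$
\cite[Theorem 2.5, Proposition 2.3]{BFKRW}. Theorem~\ref{thm:main}
therefore has the following consequence.

\begin{cor}
Let $E$ be as in Theorem~\ref{thm:main}. Then a.s.\ conditioned on
nonextinction,
$\dim_H\big(E\cap\bigcap_i f_i(\BA_d)\big)=\dim_H E$
for all sequences $(f_i)$ of $C^1$ diffeomorphisms of $\R^d$.
\end{cor}

\subsection{Known results}

The closest earlier work is \cite{Dayan}, and two ideas in our proof come
from there. The first is that a large generation is very likely to produce
a copy of a fixed configuration that avoids hyperplanes. The second is to
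propagate this through the tree by the recursion that Chayes, Chayes and
Durrett \cite{CCD} and Pakes and Dekking \cite{PD} used to find regular
subtrees.

The proof in \cite{Dayan} relies on the Kesten--Stigum theorem, Falconer's
theorem on sums over sections, the dimension formula of \cite{F86,MW}, a
Pakes--Dekking theorem for generalized trees whose offspring law varies
from vertex to vertex, and the intersection theorem of \cite{BFKRW}. Three
changes allow us to do without all of these.
\begin{itemize}
\item We count disjoint balls rather than vertices, and define $\delta$
through these counts. The supply of balls then comes from the definition
of $\delta$, and overlaps play no role.
\item We reuse a single section of the tree at every step, so the recursion
is the same at each vertex.
\item We require a configuration in \emph{every} retained ball. Each such
ball then offers a legal move in the game, whichever hyperplane has been
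removed, and the dimension bound follows by counting moves.
\end{itemize}
Beyond elementary facts about dimension, the proof of
Theorem~\ref{thm:main} uses only Chebyshev's inequality, the
Borel--Cantelli lemma and L\'evy's zero--one law.

Bounding the dimension of a winning set by means of a tree of plays goes
back to Schmidt \cite{Schmidt}; for fractals see \cite{Fishman,BFKRW}.
Large regular subsets were used to find badly approximable vectors in
\cite{DFSU}. Passing to a packing in order to bypass overlaps is the idea
behind Falconer's proof that self-similar sets have equal Hausdorff and box
dimensions \cite{F89}. For random self-similar sets that equality, which is
part of Theorem~\ref{thm:main}, is due to Liu and Wu \cite{LW}; see also
Troscheit \cite{Tro}. We are not aware of an earlier proof of
$\dim_H(E\cap S)=\dim_H E$ in this model without the OSC.

\subsection{Structure of the paper}

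Section~\ref{sec:GW} sets up the trees and their packing numbers. In
section~\ref{sec:game} we define \emph{skeletons} and show that a skeleton
forces large intersection with all HAW sets. In section~\ref{sec:proof} we
find skeletons in the random tree and prove Theorem~\ref{thm:main}.
Theorem~\ref{thm:subsets} is proved in section~\ref{sec:subsets}. The
appendix concerns the non-planarity hypothesis and is not used elsewhere.

\section{Galton--Watson processes}\label{sec:GW}

\subsection{Preliminaries: words, balls and trees}

Let $r_i\in(0,1)$ be the ratio of $\varphi_i$, and $\rmin=\min_i r_i$. For
a word $w=i_1\dots i_k$ put
$\varphi_w=\varphi_{i_1}\circ\dots\circ\varphi_{i_k}$ and
$r_w=r_{i_1}\cdots r_{i_k}$. Every sufficiently large closed ball $B$
around the origin satisfies $\varphi_iB\subset B$ for all $i$. Fix such a
ball. Our statements are invariant under dilations, so we may assume that
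its radius is $1$. The \emph{ball of $w$} is $B_w=\varphi_wB$. It has radius
$r_w$, and $B_{vw}=\varphi_vB_w\subset B_v$. In particular, two words with
disjoint balls are \emph{incomparable}: neither is a prefix of the other.

A \emph{tree} is a nonempty set $T$ of finite words that is closed under
taking prefixes. For $v\in T$ let $T^v=\{w:vw\in T\}$. The limit set $E(T)$
consists of the points $\bigcap_kB_{i_1\dots i_k}$, where $i_1i_2\dots$ is
an infinite word with all its prefixes in $T$. Note that
\begin{equation}\label{eq:sub}
\varphi_vE(T^v)\subset E(T)\cap B_v\qquad(v\in T).
\end{equation}

\subsection{The random setup}

Take independent copies $W_v$ of $W$, one for each word $v$. The
Galton--Watson tree $T$ is defined by the rule that $vi\in T$ if and only
if $v\in T$ and $i\in W_v$, and $E=E(T)$. This gives the \emph{branching
property}: if $\Pi$ is a finite set of pairwise incomparable words, then
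conditionally on the $W_v$ with $v$ a proper prefix of a word in $\Pi$, the
trees $T^w$, $w\in T\cap\Pi$, are independent copies of $T$. These $W_v$
determine $T\cap\Pi$.

The following zero--one law is standard.

\begin{lem}\label{lem:01}
Let $\mathcal{G}$ be a Borel set of trees with $\PP(T\in\mathcal{G})>0$.
Then a.s.\ conditioned on nonextinction, $T^v\in\mathcal{G}$ for some
$v\in T$.
\end{lem}

\begin{proof}
Let $H$ be the event that such a $v$ exists, and let $\mathcal{F}_k$ be
generated by the first $k$ generations of $T$. If generation $k$ is
nonempty, the branching property gives
$\PP(H\mid\mathcal{F}_k)\ge\PP(T\in\mathcal{G})$. By L\'evy's zero--one law,
$\PP(H\mid\mathcal{F}_k)\to\mathbf{1}_H$ a.s. Hence $\mathbf{1}_H>0$ a.s.\
on nonextinction.
\end{proof}

From now until the appendix, $E$ is assumed to be non-planar. In
particular, nonextinction has positive probability.

\subsection{Packing numbers}

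For $n\ge1$, let $\Pi_n$ be the set of words $w$ such that $r_w\le2^{-n}$
while no proper prefix of $w$ has this property. This is a finite set of
pairwise incomparable words, every infinite word has a prefix in it, and
\[
\rmin2^{-n}<r_w\le2^{-n}\qquad(w\in\Pi_n).
\]
Let $N_n$ be the largest number of words in $T\cap\Pi_n$ whose balls are
pairwise disjoint.

\begin{lem}\label{lem:packing}
\begin{enumerate}
\item $E$ can be covered by $N_n$ closed balls of radius $3\cdot2^{-n}$.
\item $N_n\to\infty$ a.s.\ conditioned on nonextinction.
\end{enumerate}
\end{lem}

\begin{proof}
Each point of $E$ lies in the ball of a word in $T\cap\Pi_n$, and this ball
meets a member of any given largest disjoint family. This proves (1).

By non-planarity, $\PP(|E|\ge2)>0$. So Lemma~\ref{lem:01} and
\eqref{eq:sub} give $|E|\ge2$ a.s.\ on nonextinction. As there are
countably many words, a.s.\ $|E(T^v)|\ge2$ for all $v\in T$ with $T^v$
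infinite. Every point of $E$ lies in $\varphi_vE(T^v)$ for arbitrarily long
$v$ of this kind, so it is not isolated in $E$. Thus $E$ is a.s.\ infinite
on nonextinction, and (2) follows from (1).
\end{proof}

\section{The hyperplane absolute game}\label{sec:game}

\subsection{The game}\label{sub:game}

We recall the game from \cite{BFKRW}. It has a parameter $\beta\in(0,1/3)$,
and Bob opens with any closed ball. Whenever Bob has played a ball of
radius $\rho$, Alice deletes the $\varepsilon$-neighborhood of a
hyperplane, for some $0<\varepsilon\le\beta\rho$. Bob must then play a
closed ball of radius at least $\beta\rho$ that lies in his previous ball
and misses the deleted set. A set $S$ is HAW if, for every $\beta$, Alice
has a strategy which forces the intersection of Bob's balls to meet $S$.
For example, $\R^d$ is HAW.

\subsection{Avoiding hyperplanes}

\begin{lem}\label{lem:simplex}
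There are words $u_0,\dots,u_d$ with pairwise disjoint balls and a constant
$c\in(0,1/3)$, $c\le\min_jr_{u_j}$, such that:
\begin{enumerate}
\item every hyperplane $\cL$ satisfies $\dist(B_{u_j},\cL)>c$ for some $j$;
\item $p:=\PP(u_0,\dots,u_d\in T)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $E$ lies in no hyperplane. Then it contains the vertices
$x_0,\dots,x_d$ of a nondegenerate simplex, and the simplex contains a ball
of radius $3\eta$ for some $\eta>0$. For any hyperplane $\cL$, the slab
$\{x:\dist(x,\cL)\le2\eta\}$ is convex and cannot contain that ball, so it
omits some $x_j$. Choose $u_j\in T$ with $x_j\in B_{u_j}$, so long that the
balls $B_{u_j}$ are disjoint and have diameter less than $\eta$. Then (1)
holds for every $c\le\eta$.

Hence, with positive probability, $T$ contains a tuple of words with
disjoint balls that satisfies (1) for all small $c$. There are only
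countably many tuples, so one of these satisfies (2).
\end{proof}

We fix $u_0,\dots,u_d$, $c$ and $p$ for the rest of the proof.

\subsection{Skeletons}

\begin{defn}
An \emph{$(n,M)$-skeleton} of a tree $T$ is a nonempty set $V\subset T$
with the following property. For each $v\in V$ there is a set
$A(v)\subset\Pi_n$ of $M$ words with pairwise disjoint balls such that
\[
vwu_j\in V\qquad\text{for all }w\in A(v)\text{ and }0\le j\le d .
\]
\end{defn}

Put $\beta_n=c\,\rmin2^{-n}$. Let $\gamma_n>0$ be the least distance between
two disjoint members of the finite family
$\{B_{wu_j}:w\in\Pi_n,\ 0\le j\le d\}$. Every $v$ in an $(n,M)$-skeleton
has the following three properties.
\begin{enumerate}
\item[(S1)] $\beta_nr_v\le r_{vwu_j}\le2^{-n}r_v$ for all $w\in A(v)$ and
all $j$.
\item[(S2)] The $M(d+1)$ balls $B_{vwu_j}$ are at distance at least
$\gamma_nr_v$ from one another.
\item[(S3)] For every hyperplane $\cL$ and \emph{every} $w\in A(v)$, there
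is $j$ with $\dist(B_{vwu_j},\cL)>\beta_nr_v$.
\end{enumerate}
The first two are immediate from the definitions. For (S3), apply
Lemma~\ref{lem:simplex}(1) to $\varphi_{vw}^{-1}\cL$ and note that
$c\,r_{vw}\ge\beta_nr_v$.

\begin{prop}\label{prop:game}
If a tree $T$ has an $(n,M)$-skeleton with $M\ge2$, then every HAW set $S$
satisfies
\[
\dim_H(E(T)\cap S)\ge s:=\frac{\log M}{\log(1/\beta_n)} .
\]
\end{prop}

\begin{proof}
Let $V$ be the skeleton, and let Alice follow a winning strategy for $S$
with parameter $\beta_n$. Bob opens with $B_{v_0}$, for a fixed $v_0\in V$.
Suppose that he has just played $B_v$ with $v\in V$, and that Alice has
replied. By (S1) and (S3), for each $w\in A(v)$ we can choose $j$ so that
$B_{vwu_j}$ is a legal move, and again $vwu_j\in V$. Label these $M$ moves
by $0,\dots,M-1$.

Every sequence $a\in\{0,\dots,M-1\}^{\mathbb{N}}$ now determines a play, in
which Bob's balls shrink to a point $x(a)$. This point belongs to $E(T)$
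because $V\subset T$, and to $S$ because Alice wins. If $a$ and $a'$ first
differ in position $k+1$, then (S1) and (S2) give
\[
\|x(a)-x(a')\|\ge\gamma_nr_{v_0}\beta_n^k,
\qquad\text{while}\qquad
\Big|\sum_{i\ge1}(a_i-a_i')M^{-i}\Big|\le M^{-k}=(\beta_n^k)^s .
\]
So $x(a)\mapsto\sum_ia_iM^{-i}$ is a well defined $s$-H\"older map from a
subset of $E(T)\cap S$ onto $[0,1]$. Such a map multiplies Hausdorff
dimension by at most $1/s$, and the claim follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Existence of skeletons}

\begin{prop}\label{prop:exist}
Let $n\ge1$ and $M\ge4$ be integers, and suppose that for some $q>0$,
\begin{equation}\label{eq:hyp}
\PP\left(N_n\ge\frac{2M}{p\,q^{d+1}}\right)\ge2q .
\end{equation}
Then a.s.\ conditioned on nonextinction, $T$ has an $(n,M)$-skeleton.
\end{prop}

\begin{proof}
Call every tree \emph{$0$-good}. Call a tree $T$ \emph{$(k+1)$-good} if
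there are $M$ words $w\in\Pi_n$ with pairwise disjoint balls, each of which
satisfies
\begin{equation}\label{eq:good}
wu_j\in T\ \text{ and }\ T^{wu_j}\text{ is $k$-good},\qquad 0\le j\le d .
\end{equation}
By induction, a $(k+1)$-good tree is $k$-good. Call a tree \emph{good} if
it is $k$-good for all $k$. Since $\Pi_n$ is finite, a good tree has one set
of $M$ words that serves for infinitely many $k$, and for these words all
the trees $T^{wu_j}$ are good. Therefore $\{v\in T:T^v\text{ is good}\}$ is
an $(n,M)$-skeleton whenever it is nonempty. By Lemma~\ref{lem:01} it is
enough to show that $\PP(T\text{ is good})\ge q$, that is,
\[
q_k:=\PP(T\text{ is $k$-good})\ge q\qquad\text{for all }k .
\]

We have $q_0=1\ge q$. Assume that $q_k\ge q$. Condition on $T\cap\Pi_n$,
and choose in it $N_n$ words with disjoint balls. By the branching
property, used for $\Pi_n$ and then for $\{u_0,\dots,u_d\}$, these words
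satisfy \eqref{eq:good} independently, each with probability
$p\,q_k^{d+1}\ge p\,q^{d+1}$. The number $X$ of those that do is thus
conditionally binomial. On the event in \eqref{eq:hyp} its mean $m$ is at
least $2M\ge8$, and its variance is at most $m$. By Chebyshev's inequality,
the conditional probability that $X<M$ is then at most
$m/(m/2)^2\le1/2$. Hence $q_{k+1}\ge\frac12\cdot2q=q$.
\end{proof}

\subsection{Final step}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[
\delta=\inf\Big\{\alpha>0:\ \sum_{n\ge1}\PP(N_n\ge2^{\alpha n})<\infty\Big\}.
\]
Comparing volumes gives $N_n\le(2^n/\rmin)^d$, so $\delta\le d$.

\emph{Upper bound.} Let $\alpha>\delta$. By the Borel--Cantelli lemma,
a.s.\ $N_n<2^{\alpha n}$ for all large $n$. So
Lemma~\ref{lem:packing}(1) gives
$\dim_HE\le\overline{\dim}_B\,E\le\delta$ a.s.

\emph{Positivity.} Take $M=4$ and $q=\PP(\text{nonextinction})/3$. By
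Lemma~\ref{lem:packing}(2), \eqref{eq:hyp} holds for large $n$.
Propositions~\ref{prop:exist} and~\ref{prop:game}, with $S=\R^d$, show that
$\dim_HE>0$ a.s.\ on nonextinction. By the upper bound, $\delta>0$.

\emph{Lower bound.} Let $0<\alpha<\alpha'<\delta$. The series
$\sum_n\PP(N_n\ge2^{\alpha'n})$ diverges, so
$\PP(N_n\ge2^{\alpha'n})\ge2n^{-2}$ for infinitely many $n$. For all
sufficiently large $n$ among these, \eqref{eq:hyp} holds with $q=n^{-2}$
and $M=\lceil2^{\alpha n}\rceil\ge4$, because
$2Mn^{2d+2}/p\le2^{\alpha'n}$. We apply Proposition~\ref{prop:exist} to
countably many pairs $(\alpha,n)$ and conclude that, a.s.\ conditioned on
nonextinction,
\begin{equation}\label{eq:event}
\begin{gathered}
\text{for every rational }\alpha\in(0,\delta),\ T\text{ has an }
(n,\lceil2^{\alpha n}\rceil)\text{-skeleton}\\
\text{for infinitely many }n.
\end{gathered}
\end{equation}
On this event, Proposition~\ref{prop:game} shows that for every HAW set $S$
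and every rational $\alpha\in(0,\delta)$,
\[
\dim_H(E\cap S)\ge\lim_{n\to\infty}
\frac{\alpha n\log2}{n\log2-\log(c\,\rmin)}=\alpha .
\]
Thus $\dim_H(E\cap S)\ge\delta$, which matches the upper bound.
\end{proof}

\section{Diffuse Ahlfors-regular subsets}\label{sec:subsets}

The ratios in a skeleton need not be equal. To obtain Ahlfors-regularity we
let a vertex branch fully when its mass is large for its size, and
minimally when it is small.

\begin{lem}\label{lem:regular}
Let $T$ be a tree with an $(n,M)$-skeleton, and let $\alpha>0$ satisfy
$M\beta_n^\alpha\ge1$ and $(d+1)2^{-\alpha n}\le1$. Then $E(T)$ has a
hyperplane diffuse $\alpha$-Ahlfors-regular subset.
\end{lem}

\begin{proof}
We select words $v$ from the skeleton and give them masses $m(v)$, starting
from any $v_0$ with $m(v_0)=r_{v_0}^\alpha$. For a selected word $v$ put
$t(v)=m(v)/r_v^\alpha$. If $t(v)\ge1$, the \emph{children} of $v$ are all
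the $M(d+1)$ words $vwu_j$ with $w\in A(v)$. If $t(v)<1$, they are the $d+1$
words $vwu_j$ for a single $w\in A(v)$. The children are selected in turn,
and share the mass of $v$ equally.

Let $Q=M(d+1)$. If $v'=vwu_j$ is one of $\ell$ children of $v$, then
$t(v')/t(v)=1/(\ell\,r_{wu_j}^\alpha)$. By (S1) and the assumptions on
$\alpha$, this ratio lies in $[1/Q,1]$ when $t(v)\ge1$, and in $[1,Q]$ when
$t(v)<1$. By induction,
\[
Q^{-1}r_v^\alpha\le m(v)\le Q\,r_v^\alpha\qquad\text{for every selected }v.
\]
The selected balls of each generation are disjoint, by (S2). They therefore
define a Cantor set $D\subset E(T)$ and a measure $\mu$ with support $D$
such that $\mu(B_v)=m(v)$ for all selected $v$.

Fix $x\in D$ and $0<\rho\le r_{v_0}$. Let $v_0,v_1,\dots$ be the successive
selected words whose balls contain $x$.

Let $v$ be the first of them with $2r_v<\rho$. Then $B_v\subset B(x,\rho)$,
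and $r_v\ge\beta_n\rho/2$ by (S1). Hence
$\mu(B(x,\rho))\ge Q^{-1}(\beta_n\rho/2)^\alpha$. Moreover, for any
hyperplane $\cL$, (S3) provides a child of $v$ whose ball is at distance
more than $\beta_n^2\rho/2$ from $\cL$. That ball lies in $B(x,\rho)$ and
meets $D$, so $D$ is hyperplane diffuse.

Next let $k$ be the least index with $\gamma_nr_{v_k}<\rho$. For $i<k$, by
(S2), the children of $v_i$ other than $v_{i+1}$ have balls at distance at
least $\rho$ from $x$. So $D\cap B(x,\rho)\subset B_{v_k}$, and
$\mu(B(x,\rho))\le Q(\rho/\gamma_n)^\alpha$. After a change of constants,
both estimates on $\mu$ extend to $r_{v_0}<\rho<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subsets}]
Suppose that \eqref{eq:event} holds. Given $\alpha\in(0,\delta)$, choose a
rational $\alpha_1\in(\alpha,\delta)$. Then $T$ has an $(n,M)$-skeleton
with $M=\lceil2^{\alpha_1n}\rceil$ for arbitrarily large $n$. Since
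$M\beta_n^\alpha\ge(c\,\rmin)^\alpha2^{(\alpha_1-\alpha)n}$, both
assumptions of Lemma~\ref{lem:regular} hold once $n$ is large.
\end{proof}

\appendix

\section{Non-planarity}\label{app}

The following criterion appears in \cite[subsection 3.2]{Dayan}. We include
a short proof, so that the hypothesis of our theorems can be checked
directly on the IFS.

\begin{prop}
Assume that $\mathbb{E}|W|>1$ and that $\PP(i\in W)>0$ for all
$i\in\Lambda$. Then $E$ is non-planar if and only if the attractor $K$ of
$\Phi$ lies in no hyperplane.
\end{prop}

\begin{proof}
One direction is clear, as $E\subset K$. For the other, recall that
$\mathbb{E}|W|>1$ gives nonextinction positive probability. Let $k$ be the
largest dimension that the affine hull $\aff E$ takes with positive
probability. By Lemma~\ref{lem:01} and \eqref{eq:sub}, $\dim\aff E=k$ a.s.\
on nonextinction. Comparing dimensions in \eqref{eq:sub}, we find that a.s.
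\begin{equation}\label{eq:aff}
\aff E=\varphi_i\big(\aff E(T^i)\big)\quad
\text{for every letter $i\in T$ with $T^i$ infinite.}
\end{equation}

Since $\mathbb{E}|W|>1$, there are letters $a\ne b$ with
$\PP(a,b\in W)>0$. Condition on the event that $a,b\in T$ and that $T^a$
and $T^b$ are infinite. The subspaces $\varphi_a(\aff E(T^a))$ and
$\varphi_b(\aff E(T^b))$ are then independent, and by \eqref{eq:aff} they
are a.s.\ equal. Hence they are a.s.\ constant. Under this conditioning
$T^a$ has the law of $T$ given nonextinction, so there is a fixed affine
subspace $H$ with $\aff E=H$ a.s.\ on nonextinction. Now \eqref{eq:aff}
gives $\varphi_iH=H$ for all $i\in\Lambda$, whence $K\subset H$. If $K$
lies in no hyperplane, then $H=\R^d$ and $E$ is non-planar.
\end{proof}

\end{document}
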